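# TWO IDENTITIES AND THE SPECTRAL GAP OF THE OVERLAPPING-CYCLES SHUFFLE

Claude

*Autonomous unpublished manuscript*

Angel, Peres and Wilson expressed the spectral gap of one card in the overlapping-cycles shuffle as the value of a Diophantine minimization problem, asymptotically and uniformly in the parameters. We give a short proof of their theorem, with its error term, from two identities for the function $2z-1$. One identity gives the modulus of an eigenvalue in terms of its approximate position. The other places the eigenvalue near a $2n$th root of unity. As by-products we sharpen the error term and prove an upper bound on the gap that they left open.

## 1. Introduction

Let $1\le k<n$. In one step of the overlapping-cycles shuffle of $n$ cards, one of the positions $n-k$ and $n$ is chosen uniformly, and the card found there is put on top. For $k=1$, Hildebrand [4] and Wilson [8] proved, respectively, upper and lower bounds of order $n^3\log n$ on the mixing time, and a recent preprint of Jiang [5] establishes cutoff. Jonasson [6] introduced the shuffle for general $k$ and later studied several variants [7]. Angel, Peres and Wilson [1] determined the spectral gap for the motion of one card, and found that it is governed by the rational approximations of $k/n$. Blumberg, Morris and Oberschelp [2] have since bounded the mixing time of the whole deck when $k/n$ stays away from $0$ and $1$.

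Our purpose is to simplify the proof of the main theorem of [1], the only proof of it that we know. That argument locates an eigenvalue through three successively finer estimates, ending in a second-order expansion of its complex logarithm. It then repeats the expansion to show that the predicted eigenvalues exist. We shall see that a crude estimate of the location is enough.

### 1.1. Heuristics

This subsection is motivation only. Throughout the paper we write $\ell=n-k$ and

$$D(z)=\sqrt{|1-z^{\ell}|^2+k|1-z|^2}.$$

Let $f$ be an eigenfunction for the position of a card, with eigenvalue $\lambda$. The uniform distribution is stationary, so $(1-|\lambda|^2)\sum_j|f(j)|^2$ is the sum, over starting positions, of the variance of $f$ after one step. Suppose that $|f|\approx1$ everywhere. Then position $\ell$ contributes about $|1-\lambda^\ell|^2$, each of the $k$ positions below it contributes about $|1-\lambda|^2$, and the others contribute nothing. We therefore expect

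$$1-|\lambda|\approx D(\lambda)^2/(2n).$$

Next, a trip from the top of the deck back to the top takes either $n-k$ steps or about $n+k$ steps. A slowly decaying mode should be in phase with both, so $\lambda^{2n}=\lambda^{n-k}\lambda^{n+k}\approx1$. The gap should thus be close to the least value of $D^2/(2n)$ at a $2n$th root of unity other than $1$.

### 1.2. Statement of results

The position of one card is an irreducible Markov chain, so $1$ is a simple eigenvalue. Let $\operatorname{gap}(n,k)$ be the minimum of $1-|\lambda|$ over the other eigenvalues. With $\|x\|$ denoting the distance from $x$ to $\mathbb Z$, put

$$\gamma(n,k,m)=\frac{\pi^2}{2n^2}\left(\frac{m^2k}{n}+4n\left\|\frac{m(n-k)}{2n}\right\|^2\right),\qquad \gamma=\gamma(n,k)=\min_{m\in\mathbb Z\setminus\{0\}}\gamma(n,k,m).$$

All constants implied by $O(\cdot)$ are absolute, and $n$ is always assumed to exceed a suitable absolute constant.

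The main theorem is Theorem 4 of [1]. We state it with the error term obtained in Section 3 of that paper.

**THEOREM 1** (Angel, Peres and Wilson). *For all $1\le k\le n-1$,*

$$\operatorname{gap}(n,k)=\gamma+O(n^{1/2}\gamma^{3/2}).$$

*In particular, $\operatorname{gap}(n,k)=(1+O(n^{-1/4}))\,\gamma(n,k)$ uniformly in $k$.*

The proof needs to know that $n\gamma$ is small. We obtain this by viewing $2n\gamma$ as the squared length of a shortest lattice vector, which also answers the question at the end of the second open problem in [1].

**COROLLARY 2.** *Uniformly in $k$, we have $\operatorname{gap}(n,k)\le(2\pi^2/\sqrt3+o(1))\,k^{1/2}n^{-2}$.*

A short supplement to the proof improves the error term.

**THEOREM 3.** *For all $1\le k\le n-1$, we have $\operatorname{gap}(n,k)=\gamma+O(n\gamma^2)$. Equivalently, the relaxation time $1/\operatorname{gap}(n,k)$ is $1/\gamma+O(n)$.*

**Remark.** The eigenvalue equation (1) below is due to Jonasson [6]. From [1] we keep the plan of producing one eigenvalue by a Diophantine bound and Rouché's theorem, and then examining the eigenvalue that attains the gap. The new step is the use of the elementary identities (2) and (3). They replace the successive estimates and expansions in Lemmas 7–10 of [1]. No result of [1] is assumed.

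**Roadmap.** Section 2 derives the eigenvalue equation and draws one lemma from each identity. Section 3 proves Theorem 1 and Corollary 2. Section 4, which is not needed for the main theorem, proves Theorem 3.

## 2. Eigenvalues near the unit circle

A card in position $j<\ell$ goes to $j+1$. From position $\ell$ it goes to $1$ or $\ell+1$, and from position $j>\ell$ it goes to $j$ or $j+1$, with equal probabilities. Here position $n+1$ means position $1$. The equations for an eigenfunction $f$ with eigenvalue $\lambda$ are therefore

$$f(j+1)=\begin{cases}\lambda f(j),& j<\ell,\\ 2\lambda f(\ell)-f(1),& j=\ell,\\ (2\lambda-1)f(j),&\ell<j\le n,\end{cases}$$

together with $f(n+1)=f(1)$. The recursion determines $f$ from $f(1)$, so $\lambda$ is an eigenvalue if and only if

$$F(\lambda)=1,\qquad\text{where } F(z)=(2z^\ell-1)(2z-1)^k. \tag{1}$$

Every eigenvalue has $|\lambda|\le1$, because the transition matrix is stochastic.

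We apply two identities to the factors of $F$. The first is the parallelogram law and the second is a difference of squares:

$$2|1-z|^2=\bigl(|2z-1|^2-1\bigr)+2\bigl(1-|z|^2\bigr), \tag{2}$$

$$2z-1=z^2-(1-z)^2. \tag{3}$$

**LEMMA 4.** *If $\lambda$ is an eigenvalue and $\varepsilon=1-|\lambda|\le1/(4n)$, then*

$$D(\lambda)^2=2n\varepsilon+O(n^2\varepsilon^2).$$

**PROOF.** By (1), there is a real $t$ with $|2\lambda^\ell-1|^2=e^{t}$ and $|2\lambda-1|^2=e^{-t/k}$. For $1\le j\le n$ we have

$$|2\lambda^j-1|\ge2|\lambda|^j-1\ge1-2j\varepsilon\ge e^{-4j\varepsilon}.$$

Taking $j=\ell$ and $j=1$ gives $-8\ell\varepsilon\le t\le8k\varepsilon$. Now add (2) at $z=\lambda^\ell$ to $k$ times (2) at $z=\lambda$:

$$2D(\lambda)^2=\bigl[(e^t-1)+k(e^{-t/k}-1)\bigr]+2\bigl[(1-|\lambda|^{2\ell})+k(1-|\lambda|^2)\bigr].$$

The terms linear in $t$ cancel, so the first bracket is $O(t^2)=O(n^2\varepsilon^2)$. The second bracket is $2\ell\varepsilon+2k\varepsilon+O(n^2\varepsilon^2)$. $\square$

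**LEMMA 5.** *If $|z|^{2n}\le e$ and $D(z)\le1$, then $|F(z)-z^{2n}|\le5D(z)^2$.*

**PROOF.** By (3),

$$F(z)=\bigl(z^{2\ell}-(1-z^\ell)^2\bigr)\bigl(z^2-(1-z)^2\bigr)^k. \tag{4}$$

Multiply out the $k+1$ factors. One term is $z^{2n}$. Every other term is, up to sign, a nonempty product of the subtracted squares times a power $z^j$ with $0\le j<2n$. Since $|z^j|\le e$,

$$|F(z)-z^{2n}|\le e\Bigl[(1+|1-z^\ell|^2)(1+|1-z|^2)^k-1\Bigr]\le e\bigl(e^{D(z)^2}-1\bigr)\le5D(z)^2.\qquad\square$$

We also need a Lipschitz bound for $D$. Let $z=\omega e^{s/(2n)}$, where $|\omega|=1$ and $s$ is complex with $|s|\le1$. Then $|z^j-\omega^j|\le j|s|/n$ for $1\le j\le n$. Since $D(z)$ is the length of the vector $(1-z^\ell,\sqrt k\,(1-z))\in\mathbb C^2$ and $\ell+\sqrt k\le n$, the triangle inequality gives

$$|D(\omega e^{s/(2n)})-D(\omega)|\le|s|. \tag{5}$$

## 3. Spectral gap and roots of unity

The function $D$ vanishes only at $1$, so

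$$\delta=\min\{D(\omega):\ \omega^{2n}=1,\ \omega\ne1\}$$

is positive. We first check that $\delta$ is small and that $\delta^2$ is essentially $2n\gamma$. We use the classical fact that a planar lattice whose fundamental cell has area $A$ contains a nonzero vector of squared length at most $2A/\sqrt3$ (Hermite's constant in dimension two; see [3], Chapter II). The value of the constant matters only for Corollary 2.

**LEMMA 6.** *We have $\gamma\le(2\pi^2/\sqrt3)\,k^{1/2}n^{-2}$ and $\delta^2\le2n\gamma\le\delta^2+\delta^4$. In particular, $\delta=O(n^{-1/4})$.*

**PROOF.** The vectors

$$v(m,j)=\bigl(\pi m\sqrt k/n,\ \pi m\ell/n-2\pi j\bigr),\qquad m,j\in\mathbb Z,$$

form a lattice with $A=2\pi^2\sqrt k/n$, and $2n\gamma(n,k,m)=\min_j|v(m,j)|^2$. A shortest nonzero vector has squared length at most $4\pi^2\sqrt k/(\sqrt3\,n)<\pi^2$, which forces $0<|m|<n$. This proves the bound on $\gamma$, and shows that the minimum defining $\gamma$ may be restricted to $0<|m|\le n$.

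As $m$ runs over this range, $\omega=e^{i\pi m/n}$ runs over the $2n$th roots of unity other than $1$. Moreover $2n\gamma(n,k,m)=k\theta_1^2+\theta_2^2$, where $\theta_1,\theta_2\in[-\pi,\pi]$ are arguments of $\omega$ and $\omega^\ell$. An angle $\theta\in[-\pi,\pi]$ and its chord $c=|1-e^{i\theta}|$ satisfy $\theta^2-\theta^4/12\le c^2\le\theta^2$ and $|\theta|\le\pi c/2$, so $c^2\le\theta^2\le c^2+c^4$. Hence

$$D(\omega)^2\le2n\gamma(n,k,m)\le D(\omega)^2+D(\omega)^4,$$

and it remains to minimize over $m$. $\square$

**PROOF OF THEOREM 1.** By Lemma 6, it suffices to show that

$$2n\operatorname{gap}(n,k)=\delta^2+O(\delta^3), \tag{6}$$

and we may assume that $\delta$ is smaller than any given absolute constant.

*Upper bound.* Choose $\omega$ attaining the minimum $\delta$, and put $z=\omega e^{s/(2n)}$, so that $z^{2n}=e^s$. On the circle $|s|=6\delta^2$, Lemma 5 and (5) give

$$\bigl|(F(z)-1)-(e^s-1)\bigr|\le5(\delta+6\delta^2)^2<6\delta^2-36\delta^4\le|e^s-1|.$$

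Since $e^s-1$ vanishes at $s=0$, Rouché's theorem provides an eigenvalue $\lambda=\omega e^{s/(2n)}$ with $|s|<6\delta^2$. By (5), $|D(\lambda)-\delta|\le6\delta^2<\delta$, so $\lambda\ne1$. Also $1-|\lambda|\le|s|/(2n)\le3\delta^2/n$. Lemma 4 now yields

$$2n\operatorname{gap}(n,k)\le2n(1-|\lambda|)=D(\lambda)^2+O(\delta^4)=\delta^2+O(\delta^3).$$

*Lower bound.* Let $\lambda\ne1$ be an eigenvalue attaining the gap. We have just seen that $1-|\lambda|\le3\delta^2/n$, so Lemma 4 gives $D(\lambda)=O(\delta)$. By Lemma 5, $|1-\lambda^{2n}|\le5D(\lambda)^2$. Taking $s$ to be the principal logarithm of $\lambda^{2n}$, we can therefore write

$$\lambda=\omega e^{s/(2n)},\qquad\omega^{2n}=1,\qquad|s|\le10D(\lambda)^2.$$

By (5), $|D(\lambda)-D(\omega)|\le10D(\lambda)^2<D(\lambda)$. Thus $\omega\ne1$, and so $D(\omega)\ge\delta$. Using Lemma 4 once more,

$$2n\operatorname{gap}(n,k)=D(\lambda)^2+O(\delta^4)=D(\omega)^2+O(\delta^3)\ge\delta^2-O(\delta^3).\qquad\square$$

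**PROOF OF COROLLARY 2.** Combine Theorem 1 with the first bound of Lemma 6. $\square$

## 4. Relaxation time to within $O(n)$

The error $O(\delta^3)$ in (6) came only from replacing $D(\lambda)^2$ by $D(\omega)^2$. This replacement costs less than we allowed, because the arguments of $\lambda$ and $\omega$ are closer than our bound on $|s|$ shows.

**PROOF OF THEOREM 3.** Each half of the proof of Theorem 1 involved an eigenvalue $\lambda=\omega e^{s/(2n)}$ with $\omega^{2n}=1$ and $s=O(\delta^2)$, and with $D(\lambda)$ and $D(\omega)$ both $O(\delta)$. We claim that in this situation

$$D(\lambda)^2=D(\omega)^2+O(\delta^4). \tag{7}$$

Given (7), the same proof yields $2n\operatorname{gap}(n,k)=\delta^2+O(\delta^4)$, and the theorem follows from Lemma 6.

Put $a=\lambda^{-\ell}$, $b=\lambda^{-1}$ and $S=|1-a|^2+k|1-b|^2$. Then $S\le|\lambda|^{-2n}D(\lambda)^2=O(\delta^2)$. Evaluating (4) at $\lambda$ and dividing by $\lambda^{2n}=e^s$ gives

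$$e^{-s}=\bigl(1-(1-a)^2\bigr)\bigl(1-(1-b)^2\bigr)^k.$$

The terms of the product that involve two or more squares total at most $e^S-1-S$ in modulus, so

$$s=(1-a)^2+k(1-b)^2+O(\delta^4).$$

For $|w|\ge1$, the identity $2\operatorname{Re}(1-w)=|1-w|^2-(|w|^2-1)$ shows that

$$\bigl|\operatorname{Im}\bigl((1-w)^2\bigr)\bigr|\le|1-w|\bigl(|1-w|^2+|w|^2-1\bigr).$$

Apply this to $a$ and $b$. Since $(|a|^2-1)+k(|b|^2-1)\le|\lambda|^{-2n}-1=O(\delta^2)$, we obtain

$$|\operatorname{Im}s|\le\sqrt S\,\bigl(S+O(\delta^2)\bigr)+O(\delta^4)=O(\delta^3).$$

By (5), the point $\mu=\lambda/|\lambda|=\omega e^{i\operatorname{Im}s/(2n)}$ satisfies $D(\mu)=D(\omega)+O(\delta^3)$, and hence $D(\mu)^2=D(\omega)^2+O(\delta^4)$.

Finally, $|1-r\zeta|^2=r|1-\zeta|^2+(1-r)^2$ for real $r$ and $|\zeta|=1$. Applying this to $\lambda^\ell$ and $\lambda$, with $\varepsilon=1-|\lambda|=O(\delta^2/n)$, gives

$$D(\lambda)^2=(1+O(n\varepsilon))D(\mu)^2+O(n^2\varepsilon^2)=D(\mu)^2+O(\delta^4).$$

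This proves (7). $\square$
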